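# A short proof of the Klopp–Noskov minimax theorem for spectral block variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopp and Noskov found the minimax rate for estimating a density on a compact manifold when its eigenspace components lie in a weighted $\ell^1$ ball. We give a short proof of their upper and lower bounds, under the same hypotheses. Beyond elementary facts, we use only Weyl's law and the textbook heat kernel bound $0\le h_t\le Ct^{-m/2}$. The argument also removes the logarithmic gap and the homogeneity assumption from their minimax upper bound.

## 1. Statements

### Setting

Let $M$ be a compact connected smooth Riemannian manifold without boundary, of dimension $m\ge1$, with normalized volume $\nu$. Write $\|\cdot\|$ for the norm of $L^2(\nu)$. Let $0=\mu_0<\mu_1<\cdots$ be the distinct eigenvalues of $-\Delta$. The eigenspace $E_j$ has dimension $d_j$, orthogonal projector $P_j$ and projector kernel $K_j$. Put
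$$\lambda_j=1+\mu_j,\qquad \kappa_j=\sup_x K_j(x,x).$$
If $M$ is homogeneous, then $K_j(x,x)$ is constant and has integral $d_j$, so $\kappa_j=d_j$. From now on $j\ge1$ unless stated otherwise.

Fix $s>0$. For a density $p\in L^2$ write $r_j=\|P_jp\|$. For $A>0$ and $b\ge1$, let $\mathcal P(A,b)$ be the set of densities with
$$p\le b,\qquad \sum_j\lambda_j^{s/2}r_j\le A .$$
Let $\mathcal P^*(A)=\{p\in\mathcal P(A,3/2):p\ge1/2\}$. These are the classes $\mathcal P_s(R,b)$ and $\mathcal P_s(R,1/2,3/2)$ of [KN], with $A=R-1$. Given an i.i.d. sample $X_1,\dots,X_n$ from $p$, the minimax risk over a class $\mathcal F$ is
$$\mathfrak R_n(\mathcal F)=\inf_{\hat p}\sup_{p\in\mathcal F}\mathbb E_p\|\hat p-p\|^2 .$$

The growth hypothesis, with exponents $\alpha,\gamma\ge0$, is
$$d_j\le C_0\lambda_j^\gamma\quad\text{for all }j,\qquad \sum_{\lambda_j\le T}d_j\le C_0T^{\alpha+\gamma}\quad\text{for all }T>0. \tag{G}$$
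In [KN] this is required for $T\ge2$, which is equivalent up to a factor $2^{\alpha+\gamma}$ in $C_0$.

For $\beta\ge0$ and $\delta>0$ define
$$\Lambda=\Big(\frac{A^2}{\delta}\Big)^{\frac1{s+\gamma+2\beta}},\qquad 
\rho_\beta(A,\delta)=A^{\frac{2(\beta+\gamma)}{s+\gamma+2\beta}}\,\delta^{\frac{s+\beta}{s+\gamma+2\beta}} .$$
These satisfy
$$\rho_\beta=\delta\Lambda^{\beta+\gamma}=A^2\Lambda^{-s-\beta}=A\sqrt\delta\,\Lambda^{(\gamma-s)/2}. \tag{1}$$
The rate of [KN] is $\rho=\rho_\beta$, where $\beta=0$ if $s<\gamma$ and $\beta=\alpha$ if $s\ge\gamma$.

Given an index set $J$, statistics $y_j\in E_j$ and thresholds $\tau_j>0$, define the block-shrinkage estimator and its remainders by
$$\tilde p=1+\sum_{j\in J}\Big(1-\frac{\tau_j}{\|y_j\|}\Big)_+y_j,\qquad 
\eta_j=\mathbb E_p\big(\|y_j-P_jp\|-\tau_j\big)_+^2 .$$
We require that only finitely many terms of $\tilde p$ be nonzero. In [KN], $J$ is finite and $y_j$ is the empirical projection $\hat g_j=\frac1n\sum_iK_j(\cdot,X_i)$. The remainder in their Assumption 3.1 is at least our $\eta_j$, because $(u-\tau)_+^2\le u^2\mathbf 1\{u>\tau/2\}$. Projecting $\tilde p$ onto the closed convex set of densities cannot increase its error, so all our upper bounds also hold for that projection.

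### The theorem of Klopp and Noskov

Their main theorem consists of the following upper and lower bounds.

**Theorem 1** (upper bounds; [KN, Theorems 3.2 and 3.9], with the thresholds of their Proposition 3.3).

(a) *For every density $p\in L^2$,*
$$\mathbb E_p\|\tilde p-p\|^2\le 8\sum_{j\in J}\min(r_j^2,\tau_j^2)+\sum_{j\notin J}r_j^2+2\sum_{j\in J}\eta_j .$$

(b) *Assume* (G) *and let $\delta>0$. Let $J=\{j:\lambda_j\le T\}$, where $A^2T^{-s}\le\rho(A,\delta)$, and suppose $\tau_j^2\le C_v\delta d_j$ on $J$. Then for all $p\in\mathcal P(A,b)$,*
$$\mathbb E_p\|\tilde p-p\|^2\le C\rho(A,\delta)+2\sum_{j\in J}\eta_j,\qquad C=C(C_0,C_v).$$

(c) *Suppose $p\le b$, $y_j=\hat g_j$, $\xi_j\ge1$ and*
$$\tau_j\ge5\Big[\sqrt{b(d_j+\xi_j)/n}+(1+\sqrt b)\sqrt{\kappa_j}\,\xi_j/n\Big].$$
*Then $\eta_j\le\tau_j^2e^{-\xi_j}$.*

**Theorem 2** (lower bounds; [KN, Theorems 4.2 and 4.4]). *Suppose $d_j\gtrsim\lambda_j^\gamma$ for large $j$, and that one of the following holds.*

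- *Dense case:* (G) *holds, $\sum_{\lambda_j\le T}d_j\gtrsim T^{\alpha+\gamma}$ for large $T$, and $\beta=\alpha$.*
- *Single-block case: $\kappa_j\lesssim d_j$ for large $j$, and $\beta=0$.*

*Then there is $c>0$, independent of $A$ and $n$, such that*
$$\mathfrak R_n(\mathcal P^*(A))\ge c\,\rho_\beta(A,1/n)\qquad\text{for all }A>0\text{ and }n\ge n_0(A).$$

From these bounds, [KN, Corollary 4.5] obtains
$$\rho(A,1/n)\lesssim\mathfrak R_n(\mathcal P^*(A))\lesssim\rho\big(A,(\log n)/n\big)$$
on homogeneous manifolds with matching growth laws. They remove the logarithm under a summability condition that covers $S^m$ for $m\ge2$ and $SO(3)$, but not $S^1$. They leave bounded multiplicities and nonhomogeneous manifolds for further work.

### What is new

To my knowledge, the proof in [KN] is the only previous one. The table shows what we replace.

| Step | Proof in [KN] | Proof here |
|---|---|---|
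| Bounded alternatives, dense case | Burq–Lebeau theorem [BL] | Jensen's inequality for the heat kernel (Lemma 5) |
| Bounded alternatives, single block | Sogge's eigenfunction bound, the Shi–Xu gradient estimate, a net on $M$, concentration on the sphere | The same Lemma 5 |
| Reduction to testing | Random spherical packing, Chernoff bound, Fano's lemma | Counting edges of a cube (Lemma 6) |
| Noise in a block | Bousquet's form of Talagrand's inequality [Bo], dyadic tail integration | A direct exponential moment computation (Lemma 7) |
| Oracle inequality | Case analysis on good and bad events | One identity, (2) below |

The two lower bounds now have a single proof. The method also gives the following result, which is not in [KN].

**Theorem 3.** *Assume only* (G)*. Then for all $A>0$, $b\ge1$ and $n\ge1$,*
$$\mathfrak R_n(\mathcal P(A,b))\le C\rho(A,b/n),\qquad C=C(s,\alpha,\gamma,C_0).$$

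As in [KN], the estimator uses $s$, $A$ and $b$. Since $\mathcal P^*(A)\subset\mathcal P(A,3/2)$, Theorems 2 and 3 immediately give a stronger form of [KN, Corollary 4.5].

**Corollary 4.** *Suppose $d_j\asymp\lambda_j^\gamma$, and $\sum_{\lambda_j\le T}d_j\asymp T^{\alpha+\gamma}$ for large $T$. If $s<\gamma$, suppose also that $\kappa_j\lesssim d_j$, as holds on homogeneous manifolds. Then*
$$\mathfrak R_n(\mathcal P^*(A))\asymp\rho(A,1/n)\qquad\text{for }n\ge n_0(A),$$
*with constants independent of $A$ and $n$.*

This covers every sphere $S^m$, with $(\alpha,\gamma)=(\frac12,\frac{m-1}2)$, and $SO(3)$, with $(\alpha,\gamma)=(\frac12,1)$. It also covers every $M$ with bounded multiplicities, with $(\alpha,\gamma)=(\frac m2,0)$. We do not treat the separate log-density model of [KN, Section 5].

### The two quoted facts

Both facts are classical (see [Ch, Chapter VI]) and are needed only for the lower bounds.

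**(W)** Weyl's law: $\sum_{\lambda_j\le T}d_j\sim c_MT^{m/2}$ as $T\to\infty$, with $c_M>0$.

**(H)** The heat kernel $h_t=\sum_{j\ge0}e^{-t\mu_j}K_j$ satisfies $\int h_t(x,y)\,d\nu(y)=1$ and $0\le h_t(x,y)\le C_Mt^{-m/2}$ for $0<t\le1$.

## 2. Proof of Theorem 1(a) and (b)

**(a)** Let $\Pi$ be the nearest-point projection onto the ball of radius $\tau$ about $0$ in $E_j$. Soft thresholding is the map $y\mapsto y-\Pi y$. If $y=\theta+z$, then
$$(y-\Pi y)-\theta=(z-\Pi z)+(\Pi z-\Pi y). \tag{2}$$
The first term on the right has norm $(\|z\|-\tau)_+$. The second has norm at most $\min(\|\theta\|,2\tau)$, since $\Pi$ is 1-Lipschitz and takes values in the ball. Take $\theta=P_jp$, square, take expectations, and sum over $j$ by Parseval. Since $P_0p=1$, this gives (a).

**(b)** Put $x_j=\Lambda^{(\gamma-s)/2}\lambda_j^{s/2}$. The constraint $\sum_j\lambda_j^{s/2}r_j\le A$ and (1) give
$$\sum_jr_j\sqrt\delta\,x_j\le\rho,\qquad\qquad \sum_{\lambda_j>T}r_j^2\le A^2T^{-s}\quad(T>0). \tag{3}$$
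By (a) and the second inequality, it suffices to show that
$$\sum_j\min(r_j^2,\delta d_j)\le C\rho . \tag{4}$$

If $\lambda_j^\gamma\le x_j^2$, the $j$-th term is at most $r_j\sqrt{\delta d_j}\le\sqrt{C_0}\,r_j\sqrt\delta\,x_j$. By (3), these terms sum to at most $\sqrt{C_0}\,\rho$. The other indices satisfy $(\lambda_j/\Lambda)^{\gamma-s}>1$.

- If $s\ge\gamma$, they have $\lambda_j<\Lambda$. By (G), they contribute at most $C_0\delta\Lambda^{\alpha+\gamma}=C_0\rho$.
- If $s<\gamma$, they have $\lambda_j>\Lambda$. By (3), they contribute at most $A^2\Lambda^{-s}=\rho$. ∎

## 3. Proof of Theorem 2

Let $\phi_1,\dots,\phi_N$ be orthonormal eigenfunctions with eigenvalues $\omega_1,\dots,\omega_N\in(0,\Lambda]$, where $\Lambda\ge1$. For $\sigma\in\{-1,1\}^N$ put
$$f_\sigma=N^{-1/2}\sum_{k=1}^N\sigma_k\phi_k .$$
Then $\int f_\sigma\,d\nu=0$ and $\|f_\sigma\|=1$.

**Lemma 5.** *If $\sum_k\phi_k^2\le\kappa N$ on $M$, then at least three quarters of all $\sigma$ satisfy*
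$$\|f_\sigma\|_\infty\le4\kappa+\log(8C_M\Lambda^{m/2}).$$

*Proof.* Put $g_\sigma=N^{-1/2}\sum_k\sigma_ke^{\omega_k/\Lambda}\phi_k$, so that $f_\sigma(x)=\int h_{1/\Lambda}(x,y)g_\sigma(y)\,d\nu(y)$. By (H) and Jensen's inequality,
$$\cosh\|f_\sigma\|_\infty\le\sup_x\int h_{1/\Lambda}(x,y)\cosh g_\sigma(y)\,d\nu(y)\le C_M\Lambda^{m/2}\int\cosh g_\sigma\,d\nu .$$
For uniformly random $\sigma$ and fixed $y$, the inequality $\cosh u\le e^{u^2/2}$ gives
$$\mathbb E\cosh g_\sigma(y)=\prod_k\cosh\big(N^{-1/2}e^{\omega_k/\Lambda}\phi_k(y)\big)\le \exp(e^2\kappa/2)\le e^{4\kappa}.$$
Hence $\mathbb E\exp\|f_\sigma\|_\infty\le2C_M\Lambda^{m/2}e^{4\kappa}$. Apply Markov's inequality. ∎

Three quarters of a cube is enough for Assouad's argument.

**Lemma 6.** *Let $p_\sigma=1+\varepsilon f_\sigma$, where $\varepsilon>0$ and $\varepsilon^2\le N/(2n)$. Suppose $p_\sigma\ge1/2$ for all $\sigma$ in a set $\Omega$ with $|\Omega|\ge\frac34 2^N$. Then $\mathfrak R_n(\{p_\sigma:\sigma\in\Omega\})\ge\varepsilon^2/8$.*

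*Proof.* Put $a=\varepsilon/\sqrt N$. For an estimator $\hat p$ and $\sigma\in\Omega$, let
$$\hat\theta_k=\langle\hat p,\phi_k\rangle,\qquad L_k(\sigma)=\mathbb E_{p_\sigma}(\hat\theta_k-a\sigma_k)^2 .$$
Suppose $\sigma,\sigma'\in\Omega$ differ exactly in coordinate $k$. Then
$$\int\sqrt{p_\sigma p_{\sigma'}}\,d\nu=1-\frac12\int\frac{4a^2\phi_k^2}{(\sqrt{p_\sigma}+\sqrt{p_{\sigma'}})^2}\,d\nu\ge1-a^2 .$$
So the two joint densities $q,q'$ of the sample satisfy $\int\sqrt{qq'}\ge(1-a^2)^n\ge1-na^2\ge\frac12$. Multiply the inequality $2a\le|\hat\theta_k-a\sigma_k|+|\hat\theta_k-a\sigma'_k|$ by $\sqrt{qq'}$ and integrate. Cauchy–Schwarz gives $a\le L_k(\sigma)^{1/2}+L_k(\sigma')^{1/2}$, and therefore
$$L_k(\sigma)+L_k(\sigma')\ge a^2/2 .$$

The cube has $2^{N-1}$ disjoint edges in direction $k$, and at most $2^{N-2}$ vertices lie outside $\Omega$. So at least $2^{N-2}$ of these edges have both ends in $\Omega$. By Bessel's inequality,
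$$\max_{\sigma\in\Omega}\mathbb E_{p_\sigma}\|\hat p-p_\sigma\|^2\ge2^{-N}\sum_{k=1}^N\sum_{\sigma\in\Omega}L_k(\sigma)\ge\frac{Na^2}8=\frac{\varepsilon^2}8 .\qquad∎$$

*Proof of Theorem 2.* Take $\delta=1/n$ in (1), with the $\beta$ of the theorem. Then $\Lambda\to\infty$ as $n\to\infty$, so we may assume $\Lambda$ is large. By (W), the window $W=\{j:\Lambda/2<\lambda_j\le\Lambda\}$ has $\sum_{j\in W}d_j\asymp\Lambda^{m/2}$. In particular it is nonempty. By hypothesis, $d_j\gtrsim\Lambda^\gamma$ for $j\in W$.

We choose $I\subset W$ such that, with constants $c_1,\kappa>0$ independent of $A$ and $n$,
$$N:=\sum_{j\in I}d_j\ge c_1\Lambda^{\beta+\gamma},\qquad |I|\le\Lambda^\beta/c_1,\qquad \sum_{j\in I}K_j(x,x)\le\kappa N\ \text{ on }M. \tag{5}$$

- In the single-block case, let $I$ consist of any one element of $W$. Then (5) holds by hypothesis.
- In the dense case, take $I=W$. The two-sided growth bound and (W) force $\alpha+\gamma=m/2$. Hence $N\asymp\Lambda^{\alpha+\gamma}$ and $|I|\lesssim N\Lambda^{-\gamma}\lesssim\Lambda^\alpha$. By (H), $\sum_{j\in I}K_j(x,x)\le e\,h_{1/\Lambda}(x,x)\lesssim\Lambda^{m/2}\lesssim N$.

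Let $\phi_1,\dots,\phi_N$ be an orthonormal eigenbasis of $\bigoplus_{j\in I}E_j$, so that $\sum_k\phi_k(x)^2=\sum_{j\in I}K_j(x,x)$. Put $\varepsilon^2=c_1\rho_\beta/2$ and $p_\sigma=1+\varepsilon f_\sigma$. By (1), (5) and Cauchy–Schwarz,
$$\varepsilon^2=\frac{c_1\Lambda^{\beta+\gamma}}{2n}\le\frac N{2n},\qquad 
\sum_j\lambda_j^{s/2}\|P_jp_\sigma\|\le\Lambda^{s/2}|I|^{1/2}\varepsilon\le(\Lambda^{s+\beta}\rho_\beta)^{1/2}=A .$$
Moreover $\varepsilon\lesssim A\Lambda^{-s/2}$, so $\varepsilon\log\Lambda\to0$. For $n\ge n_0(A)$, Lemma 5 therefore gives $\|\varepsilon f_\sigma\|_\infty\le1/2$ for at least three quarters of all $\sigma$. For these $\sigma$ we have $p_\sigma\in\mathcal P^*(A)$. Lemma 6 yields $\mathfrak R_n(\mathcal P^*(A))\ge c_1\rho_\beta/16$. ∎

## 4. Proof of Theorem 1(c) and Theorem 3

**Lemma 7.** *Let $\delta>0$, $\xi\ge1$ and $v\ge\sqrt{\delta/\xi}$. Let $Y_1,\dots,Y_n$ be i.i.d. centered vectors in a Euclidean space of dimension $d\ge1$. Suppose $\|Y_i\|\le v$, and $\mathbb E\langle u,Y_i\rangle^2\le\delta\|u\|^2/n$ for all $u$. Then $Z=\sum_iY_i$ satisfies*
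$$\mathbb E\big(\|Z\|-2\sqrt{\delta d}-4v\xi\big)_+^2\le v^2e^{-\xi}.$$

*Proof.* Write $Y=Y_1$ and $\ell=\sqrt{\delta d}$, so that $\mathbb E\|Y\|^2\le\ell^2/n$. The smoothed norm $F(z)=\sqrt{\ell^2+\|z\|^2}$ is 1-Lipschitz. Fix $z$ and put $D=F(z+Y)-F(z)$, so that $|D|\le\|Y\|\le v$. Squaring $F(z)+D=F(z+Y)$ gives
$$D=\Big\langle\frac z{F(z)},Y\Big\rangle+Q,\qquad 0\le Q=\frac{\|Y\|^2-D^2}{2F(z)}\le\frac{\|Y\|^2}{2\ell}.$$
Since $\|z\|\le F(z)$ and $\mathbb E\|Y\|^4\le v^2\ell^2/n$, we get
$$\mathbb ED\le\frac{\ell}{2n},\qquad \mathbb ED^2\le\frac{2\delta}n+\frac{v^2}{2n}\le\frac{3\xi v^2}n .$$
Now $e^t\le1+t+t^2$ for $|t|\le1$. Hence $\mathbb Ee^{D/v}\le\exp\{(\ell/v+3\xi)/n\}$, whatever the value of $z$. Add the $Y_i$ one at a time, conditioning on the previous partial sum and starting from $F(0)=\ell$. This gives
$$\mathbb Ee^{\|Z\|/v}\le\mathbb Ee^{F(Z)/v}\le e^{2\ell/v+3\xi}.$$
Finally, apply $t_+^2\le e^t$ with $t=(\|Z\|-2\ell)/v-4\xi$. ∎

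Now let $p\le b$ and $\delta=b/n$. For a measurable set $B\subset M$, consider
$$y_j=\frac1n\sum_{i=1}^nK_j(\cdot,X_i)\mathbf 1_B(X_i),\qquad \mathbb Ey_j=P_j(p\mathbf 1_B). \tag{6}$$
Recall that $\langle u,K_j(\cdot,x)\rangle=u(x)$ for $u\in E_j$, and that $\|K_j(\cdot,x)\|^2=K_j(x,x)$. So $y_j-\mathbb Ey_j$ is a sum of $n$ i.i.d. centered vectors $Y_i\in E_j$ with
$$\mathbb E\langle u,Y_i\rangle^2\le\frac1{n^2}\int u^2p\,d\nu\le\frac{\delta\|u\|^2}n,\qquad \|Y_i\|\le\frac2n\sup_{x}\Big(\sqrt{K_j(x,x)}\,\mathbf 1_B(x)\Big). \tag{7}$$

*Proof of Theorem 1(c).* Take $B=M$, $\xi=\xi_j$ and $v=2\sqrt{\kappa_j}/n+\sqrt{\delta/\xi_j}$. Since $b\ge1$,
$$v\le2\sqrt{\delta d_j}+4v\xi_j\le5\sqrt{\delta(d_j+\xi_j)}+8\sqrt{\kappa_j}\,\xi_j/n\le\tau_j .$$
Lemma 7 gives $\eta_j\le v^2e^{-\xi_j}\le\tau_j^2e^{-\xi_j}$. ∎

In particular, suppose $M$ is homogeneous, $\xi_j\lesssim d_j$ and $\xi_j^2\le n$. Take $\tau_j$ to be a fixed multiple, at least 5, of the bracket in (c). Then $\tau_j^2\lesssim bd_j/n$, and (b) and (c) bound the risk by
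$$C\rho(A,b/n)+C\frac bn\sum_{j\in J}d_je^{-\xi_j}.$$
This is the calibrated bound of [KN, Corollaries 3.10 and 3.11] for their own estimator.

*Proof of Theorem 3.* Use (1) with $\delta=b/n$. If $\Lambda<1$, then $\rho\ge A^2$, and the constant estimator $1$ suffices by (3) with $T=1$.

Assume $\Lambda\ge1$. With $x_j$ as in Section 2, use all blocks $j\ge1$ and the statistics (6), with
$$B=B_j=\{x:K_j(x,x)\le bn\},\qquad \tau_j=20\sqrt\delta\,\max\big(\sqrt{d_j},\,x_j\big).$$
Only finitely many blocks survive thresholding, since $\|y_j\|\le\sqrt{bn}$ and $\tau_j\to\infty$.

*The oracle term.* By (3) and (4),
$$\sum_j\min(r_j^2,\tau_j^2)\le400\sum_j\Big[\min(r_j^2,\delta d_j)+r_j\sqrt\delta\,x_j\Big]\le C\rho .$$

*The remainders.* Since $\int K_j(x,x)\,d\nu=d_j$, Markov's inequality bounds the bias:
$$\|\mathbb Ey_j-P_jp\|^2\le\|p\mathbf 1_{M\setminus B_j}\|^2\le b^2\,\frac{d_j}{bn}=\delta d_j .$$
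By (7), Lemma 7 applies with $v=2\sqrt\delta$ and $\xi=1+x_j$. Since $\tau_j\ge3\sqrt{\delta d_j}+4v\xi$, it gives $\eta_j\le4\delta e^{-x_j}$.

The condition $x_j\le t$ is the same as $\lambda_j\le t^{2/s}\Lambda^{1-\gamma/s}$. In both regimes $(1-\gamma/s)(\alpha+\gamma)\le\beta+\gamma$. Hence (G) and $\Lambda\ge1$ give
$$\#\{j:x_j\le t\}\le C_0\,t^{2(\alpha+\gamma)/s}\Lambda^{\beta+\gamma}.$$
Therefore
$$\sum_j\eta_j\le4\delta\int_0^\infty e^{-t}\,\#\{j:x_j\le t\}\,dt\le C\delta\Lambda^{\beta+\gamma}=C\rho .$$
Theorem 1(a) completes the proof. ∎

## 5. Sources of the ideas

The model, the rate, the estimator based on $\hat g_j$, and the use of random alternatives in a spectral window or a single eigenspace are due to [KN]. The proof of (4) is their optimization with the two regimes merged. Oracle inequalities for soft and block thresholding go back to [DJo] and [Ca].

Lemma 5 follows the exponential moment method of Salem and Zygmund [SZ], with the heat kernel in place of a derivative bound. Lemma 6 is Assouad's argument [As], run on part of the cube.

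Inequalities like Lemma 7 are well known and follow from [Bo]; what matters here is its short proof. Following a smooth function of the norm along the partial sums is in the spirit of Pinelis [Pi]. Norm truncation, and a similar linear-plus-quadratic bound, appear in Catoni and Giulini [CG]. Removing a logarithm by letting thresholds grow past the critical frequency is an idea from wavelet estimation [DJu].
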